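\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\half}{\tfrac12}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{Exact Gauge Thresholds at General Orientifold Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute in closed form the contribution of the string oscillator tower to the
one-loop gauge couplings of fractional D3 branes. The result holds for the quotient
of $\C^3$ by any finite subgroup of $SU(3)$, with any O3/O7 projection and with flat
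D7 branes through the singularity. It gives both the coefficient of the logarithm
and the finite threshold, which is a finite sum of logarithms of Gamma functions.
Neither depends on the D3 multiplicities. Comparison with the Kaplunovsky--Louis
formula then gives the one-loop redefinition of every twisted modulus. We classify
the O3 orientifolds without discrete torsion whose couplings unify at the winding
scale. For an abelian orientifold group with a fully twisted sector this happens
only if the couplings do not run at all. We also show that orientifold charge under
a blow-up mode is neither necessary nor sufficient for that mode to be redefined.
\end{abstract}

\section{Introduction and Summary of Results}

A gauge theory on branes at a singularity has two candidate ultraviolet scales. One
is the string scale $M_s$. The other is the mass $M_X=RM_s$ of strings winding a bulk
of radius $R$. At large volume they are far apart, and any statement about
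unification depends on which of them ends the running.

The supergravity formula of Kaplunovsky and Louis \cite{KL} suggests $M_X$, and this
is what is found for D3 branes at orbifold singularities \cite{Conlon}. Conlon and
Palti \cite{CP} showed that orientifolds behave differently. In three examples, based
on $\Z_4$, $\Z_6$ and $\Z_6'$, they found that $\N=2$ sectors run from $M_X$ and
$\N=1$ sectors from $M_s$. Agreement with supergravity requires a shift of the
twisted moduli by a multiple of $\ln R^2$. Such shifts affect moduli stabilisation
\cite{ConlonPedro}, where their coefficients are usually treated as unknown
\cite{Junghans}. Related discussions can be found in \cite{CPGUT,deAlwis,HK}.

The analysis of \cite{CP} leaves three questions. It proceeds model by model, so the
coefficient of the shift at a general singularity is not given. It replaces the
string tower by a step function, so the scale called $M_s$ is fixed only up to an
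unknown factor. Finally, it links the shift of a modulus to an O-plane contribution
to its tadpole, on the evidence of examples. In this paper we find the general
coefficient, compute the factor and determine how far that link holds.

Several earlier works are close to ours. Antoniadis, Bachas and Dudas \cite{ABD}
obtained the threshold integrands of compact $\Z_N$ orientifolds, and showed that
$\N=1$ sectors run up to the string scale and require Green--Schwarz terms for the
twisted moduli. Ib\'a\~nez, Rabad\'an and Uranga \cite{IRU} factorised the
$\sigma$-model anomalies of those models into twisted sectors by using the tadpole
conditions. We apply the same idea to the whole string tower. Tadpoles and $\beta$
functions of abelian unoriented quivers with flavour are given in \cite{BIMR}. For
intersecting branes the $\N=1$ thresholds are known in terms of Gamma functions
\cite{LS,ABLS,Honecker}. There the angles shift the open string modings, whereas
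here they enter as phases in the trace, so the integrals are different. Other $\N=1$
orbifold integrals have been evaluated for the K\"ahler metric of closed string
moduli \cite{BHKS}.

\subsection*{Summary of Results}

Let $G=G_+\cup G_-$ be the orientifold group. Here $G_+\subset SU(3)$ is the orbifold
group, and an element $r\in G_-$ reverses the worldsheet and acts on $\C^3$ as $-r$,
with $r\in SU(3)$. The twisted modulus of the sector $g$ couples to a gauge factor
with generator $Q_a$ through the Chan--Paton trace $\Tr(Q_a^2\gamma_g)$. We
therefore write
\be
\langle X\rangle_a=\frac{2}{|G|}\sum_{g\in G_+}\Tr(Q_a^2\gamma_g)\,X_g .
\ee
We set $M_s^2=1/\alpha'$ and use the $\overline{\rm DR}$ scheme. At the orbifold
point the one-loop coupling is
\be\label{main}
\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2}{g_a^2}\bigg|_{0}
+\langle\alpha\rangle_a\ln\frac{M_s^2}{\mu^2}+\langle\delta\rangle_a
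+b_a^{\N=2}\ln\frac{M_X^2}{\mu^2}+\Delta_a^{\rm bulk}.
\ee
The last two terms come from the $\N=2$ amplitudes, and $\Delta_a^{\rm bulk}$ depends
on the compactification. The two terms before them are the complete $\N=1$
contribution. Our main result is that
\begin{align}
\alpha_g&=-2\sum_{r^2=g}\varepsilon_r\,\sigma(r)\sum_{i=1}^3c(\rho_i+\half)
-\sum_Pd_P(g)\sum_{i\parallel P}c(v_i),\label{alpha}\\
\delta_g&=-2\sum_{r^2=g}\varepsilon_r\,\sigma(r)\sum_{i=1}^3
\big[L(\rho_i+\half)-c(\rho_i)\ln4\big]
-\sum_Pd_P(g)\sum_{i\parallel P}\big[L(v_i)+c(v_i)\ln2\big].\label{delta}
\end{align}
The first sum is over the square roots of $g$ in $G_-$. The eigenvalues of $g$ and
$r$ are $e^{2\pi iv_i}$ and $e^{2\pi i\rho_i}$, $\sigma(r)={\rm Im}\tr r$, and the
phase $\varepsilon_r$ specifies the projection. The second sum is over the D7 planes
$P$ preserved by $g$, with twisted charges $d_P(g)$. Precise definitions are in
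section \ref{sec:con}. For non-integer $v$ with $Nv\in\Z$ the two functions are
\be\label{L}
c(v)=\cot\pi v,\qquad
L(v)=c(v)\ln\frac{N}{2\pi}-2\sum_{j=1}^{N-1}\sin(2\pi jv)\ln\Gamma\Big(\frac jN\Big),
\ee
and both are defined to be zero for integer $v$. They are odd and have period one.

There are four consequences.
\begin{enumerate}
\item The Kaplunovsky--Louis formula is matched in every model by
$\re M_g=m_g-\alpha_g\ln R^2$, where $m_g$ is the twisted field of the string
calculation and $M_g$ the chiral multiplet.
\item Unification scales can be given exactly. For the $\Z_3$ orientifold the
one-loop couplings meet at
\be\label{z3}
M_*^2=\frac{3\cdot2^{1/3}}{\pi\alpha'}\,\frac{\Gamma(2/3)^3}{\Gamma(1/3)^3},
\qquad M_*\simeq0.39\,M_s .
\ee
Table \ref{tab} gives the corresponding scales for all the models of \cite{CP}.
\item An O3 orientifold without discrete torsion unifies at $M_X$ if and only if its
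$\N=1$ M\"obius amplitudes cancel at every mass level. If $G$ is abelian and has a
fully twisted sector, this forces all $\beta$ functions to vanish.
\item There is a family of orientifolds, labelled by an odd integer $k$, in which a
twisted mode has crosscap charge $4(k-1)$ and $\alpha=4(7-k)$. Either can vanish
while the other does not.
\end{enumerate}

Section \ref{sec:con} sets up the models and section \ref{sec:string} derives
\eqref{main}--\eqref{delta}. Section \ref{sec:field} makes the comparison with
supergravity and states the classification. Section \ref{sec:ex} contains examples.
The modular integrals are done in appendix \ref{app:int} and the classification is
proved in appendix \ref{app:roots}.

\section{Orientifold constructions}\label{sec:con}

\subsection{General orientifold groups}

The geometric part of an O3/O7 projection is a unitary matrix of determinant $-1$,
which we write as $-r$ with $r\in SU(3)$. The orientifold group is thus a finite
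subgroup $G\subset SU(3)\times\Z_2$, and $G_\pm$ are its elements of each parity. The
same matrix may occur in both. An oriented orbifold is the case where $G_-$ is empty.

We choose the angles of each element to sum to zero. With $\tr$ the trace on $\C^3$,
\be\label{sigma}
\sigma(g)\equiv{\rm Im}\tr g=-4\prod_i\sin\pi v_i,\qquad
\det(1+r)=8\prod_i\cos\pi\rho_i,\qquad
\sigma(r^2)=\sigma(r)\det(1+r).
\ee
An element is \emph{fully twisted} if it has no eigenvalue $1$, that is, if
$\sigma\ne0$.

The Chan--Paton space of the D3 branes is a projective Real representation of $G$
\cite{BS}. This means that $g\in G_+$ acts by a unitary operator $\gamma_g$, that
$r\in G_-$ acts by an antiunitary operator $\gamma_r$, and that the group law holds up
to phases. The action on Chan--Paton matrices is
\be
g:\ \lambda\to\gamma_g\lambda\gamma_g^{-1},\qquad
r:\ \lambda\to\gamma_r\lambda^\dagger\gamma_r^{-1}.
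\ee
If $\gamma_r$ is a matrix $U$ times complex conjugation, the second map is the usual
$\lambda\to U\lambda^TU^{-1}$, and $\gamma_r^2=UU^{-T}$. We define
\be
\gamma_r^2=\varepsilon_r\,\gamma_{r^2}.
\ee
The phases cover discrete torsion and all choices between $SO$ and $Sp$ projections.
On a 3-3 oscillator state of level $n$, the element $r$ acts as the $SU(3)$ rotation
times $-(-1)^n$.

The gauge group consists of the unitary matrices commuting with every $\gamma_g$ and
$\gamma_r$. It has one factor, or node, for each irreducible Real representation.
A generator $Q_a$ of a simple factor is a sum of commutators of matrices that commute
with $\gamma_g$, so $\Tr(Q_a\gamma_g)=0$. We write $k_a=\Tr Q_a^2$.

We allow D7 branes without flux on a $G$-invariant set of complex hyperplanes $P$
through the origin. If $g$ preserves $P$, one of its angles, $v_P$, is normal to $P$.
The other two are labelled $i\parallel P$. The massless 3-7 and 7-3 chiral multiplets
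acquire the phase $e^{-i\pi v_P}$ in addition to the action of $\gamma_g$ and of the
D7 matrix $\gamma_g^P$. The sign of $\gamma_g^P$ is therefore tied to the choice of
$v_P$ mod $2$, and
\be
d_P(g)=\sin(\pi v_P)\,\Tr\big[(\gamma_g^P)^{-1}\big]
\ee
is independent of that choice.

\subsection{Tadpoles}

We consider models which satisfy, for all $g\in G_+$,
\be\label{tad}
\mathcal T_g\equiv\sigma(g)\Tr\gamma_g^{-1}-\sum_Pd_P(g)
-4\sum_{r^2=g}\varepsilon_r\,\sigma(r)=0 .
\ee
For abelian groups these are the usual local tadpole conditions \cite{AIQU,BIMR}.
In section \ref{sec:string} we show that, for any $G$, $\mathcal T_g$ is the
coefficient both of the cubic anomaly and of the linear divergence of the thresholds.
If $g$ fixes a line, \eqref{tad} constrains only the D7 branes and O7 planes
containing that line. The $\N=2$ charges of the D3 branes remain free.

By an \emph{O3 orientifold} we mean one with no D7 branes in which no $r\in G_-$ has
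an eigenvalue $-1$. Then $-r$ fixes only the origin. This is the class of orientifolds
introduced in \cite{CP}. For fully twisted $g$, equation \eqref{tad} becomes
\be\label{tadO3}
\Tr\gamma_g^{-1}=4\sum_{r^2=g}\frac{\varepsilon_r}{\det(1+r)} .
\ee
We call the right hand side the crosscap charge of the sector $g$.

\subsection{The canonical example: $\Z_4$}

The main example of \cite{CP} has $G=\Z_8$, generated by
$r=(\frac18,\frac18,-\frac14)$, with trivial phases. The orbifold group is generated by
$\theta=r^2$ and the gauge group is $SO(n_0)\times U(n_1)\times Sp(n_2)$. The roots of
$\theta$ are $r$ and $r^5$. They have $\sigma=\pm\sqrt2-1$ and
$\det(1+r)=2\pm2\sqrt2$. Equation \eqref{tadO3} gives $n_0-n_2=-4$, in agreement with
\cite{CP}.

\section{Threshold corrections: the string calculation}\label{sec:string}

\subsection{One-loop amplitudes}

The background field method \cite{BF,ABD} expresses the one-loop correction to
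$16\pi^2/g_a^2$ as a supertrace over open string states of mass $M$, helicity $h$ and
charge $Q_a$,
\be\label{start}
\int\frac{dt}{t}\,e^{-\pi t\alpha'\mu^2}\,\mathcal B_a(t),\qquad
\mathcal B_a(t)={\rm Str}\Big[Q_a^2\Big(\frac16-2h^2\Big)q^{\alpha'M^2}\Big],
\qquad q=e^{-\pi t}.
\ee
Particles and antiparticles are counted separately. At large $t$, $\mathcal B_a$ tends
to $b_a=T_a({\rm matter})-3T_a({\rm adj})$, which is $16\pi^2\beta_a$ in the notation
of \cite{CP}. With this infrared regulator a multiplet of mass $M$ decouples at
$\mu=M$ with no additional constant. That is the $\overline{\rm DR}$ matching rule.

The traces we need are
$Z(z)={\rm Str}\,[\,g\,e^{2\pi izh}q^{\alpha'M^2}]$ without Chan--Paton factors. In
light-cone gauge the four complex bosons are rotated by angles $z$ and $v_i$, and the
four complex Green--Schwarz fermions by $z/2$ and $v_i+z/2$. For 3-7 strings the fields
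with $i\parallel P$ are half-integer moded. Hence
\begin{align}
Z_{33}&=\frac{2\sin\pi z\ \vartheta_1(\frac z2)}{\vartheta_1(z)}
\prod_{i=1}^3\frac{2\sin\pi v_i\ \vartheta_1(v_i+\frac z2)}{\vartheta_1(v_i)},\\
Z_{37}&=\frac{2\sin\pi z\ \vartheta_1(\frac z2)}{\vartheta_1(z)}\,
\frac{2\sin\pi v_P\ \vartheta_1(v_P+\frac z2)}{\vartheta_1(v_P)}
\prod_{i\parallel P}\frac{\vartheta_4(v_i+\frac z2)}{\vartheta_4(v_i)} ,
\end{align}
where integer angles are understood as limits. The common first factor is
$\pi z+O(z^3)$. Since $Z(0)=0$, the helicity trace in \eqref{start} is
$F=Z''(0)/2\pi^2$.

Let $\phi_n=\vartheta_n'/(\pi\vartheta_n)$. Expanding to order $z^2$ gives
\begin{align}
F(g)&=\begin{cases}-\sigma(g)\sum_i\phi_1(v_i),&\sigma(g)\ne0,\\
\re\tr g-3,&\sigma(g)=0,\end{cases}\label{F33}\\
F_P(g)&=\begin{cases}\sin\pi v_P\,\big[\phi_1(v_P)+\sum_{i\parallel P}\phi_4(v_i)\big],
&v_P\notin\Z,\\ \cos\pi v_P,&v_P\in\Z,\end{cases}\label{F37}
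\end{align}
for 3-3 and 3-7 strings respectively. The M\"obius trace is $-\hat F(r)$, where a hat
denotes $q\to-q$. Each trace involves one group element at a time, which can always
be diagonalised. The formulae therefore apply equally to non-abelian $G$.

For 3-3 strings the charge acts as $\lambda\to[Q_a,\lambda]$. The Chan--Paton trace
of its square is $\Tr(Q_a^2\gamma_g)\Tr\gamma_g^{-1}+{\rm c.c.}$ when $g$ is inserted.
When $r$ is inserted it is $4\Tr(Q_a^2\gamma_r^2)$. This follows from $UQ_a^T=-Q_aU$
and the fact that the map $\lambda\to A\lambda^TB$ has trace $\Tr AB^T$. The 3-7 and
7-3 strings together give $\Tr(Q_a^2\gamma_g)\Tr[(\gamma^P_g)^{-1}]+{\rm c.c.}$ Complex
conjugation is equivalent to $g\to g^{-1}$. Averaging over $G$ we obtain
\be\label{master}
\mathcal B_a(t)=\Big\langle\Tr\gamma_g^{-1}\,F(g)
+\sum_P\Tr\big[(\gamma_g^P)^{-1}\big]F_P(g)
-2\sum_{r^2=g}\varepsilon_r\hat F(r)\Big\rangle_a .
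\ee

The same traces give the anomaly. Chirality is counted by $Z'(0)$, which equals
$-2\pi\sigma(g)$, $2\pi\sin\pi v_P$ and $2\pi\sigma(r)$ in the three amplitudes. With the
cube of the charge the M\"obius factor $4$ becomes $8$. The cubic anomaly is therefore
proportional to $\sum_g\Tr(Q_a^3\gamma_g)\,\mathcal T_g$.

We call an amplitude $\N=2$ if the second line of \eqref{F33} or \eqref{F37} applies,
and $\N=1$ otherwise. In an $\N=2$ amplitude the inserted rotation fixes a direction
that is Dirichlet at both ends of the string. These terms of \eqref{master} do not
depend on $t$, and their sum defines $b_a^{\N=2}$. In a compact model they are cut off
by strings stretched along the fixed direction \cite{ABD,Conlon}, which produces the
last two terms of \eqref{main}. In an $\N=1$ amplitude no stretched string is
invariant. The local expression is then exact even on a compact toroidal orbifold.

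\subsection{Integrating the string tower}

The individual $\N=1$ amplitudes diverge at small $t$. We cut them off at a common
length $l_0$ in the closed string channel, so that $t>1/l_0$ for annuli and
$t>1/4l_0$ for the M\"obius strip.\footnote{This is the standard prescription
\cite{ABD}, and the one in which the one-loop Fayet--Iliopoulos term was found to
vanish \cite{Poppitz}. Shifting one cutoff relative to the other would add a multiple
of the disk coupling $\Tr(Q_a^2\gamma_g)$, which amounts to moving the origin of
$m_g$.} Let $\saw v$ be the periodic function equal to $v-\frac12$ for $0<v<1$ and to
zero at integers, and put $\ell=\ln(M_s^2/\mu^2)$. In appendix \ref{app:int} we show
that the integral in \eqref{start} makes the replacements
\begin{align}
\phi_1(v)&\ \to\ -4l_0\saw v+c(v)\,\ell+L(v),\nonumber\\
\phi_4(v)&\ \to\ -4l_0\saw v-c(v)\ln2,\label{rules}\\
\hat\phi_1(v)&\ \to\ -8l_0\saw{2v}+c(v)\,\ell+L(v)+\big[c(v)-c(v+\half)\big]\ln2,\nonumber
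\end{align}
up to terms that vanish as $\mu\to0$ and then $l_0\to\infty$. We also show there that
\be\label{dup}
c(v)+c(v+\half)=2c(2v),\qquad L(v)+L(v+\half)=2L(2v)+2c(2v)\ln2 .
\ee

Denote the right hand sides of \eqref{rules} by $I_1$, $I_4$ and $\hat I_1$. The $\N=1$
part of \eqref{master} integrates to $\langle Y\rangle_a$, with
\be
Y_g=-\sigma(g)\Tr\gamma_g^{-1}\sum_iI_1(v_i)
+\sum_Pd_P(g)\Big[I_1(v_P)+\sum_{i\parallel P}I_4(v_i)\Big]
+2\sum_{r^2=g}\varepsilon_r\sigma(r)\sum_i\hat I_1(\rho_i).
\ee
No restriction on the sums is needed, because the prefactors $\sigma(g)$, $d_P(g)$ and
$\sigma(r)$ vanish for $\N=2$ amplitudes.

We now add $\mathcal T_g\sum_iI_1(v_i)=0$ to $Y_g$. This removes the D3 traces. For each
root $r$ the angles $v_i$ equal the $2\rho_i$ mod $1$, so
\be\label{Y}
Y_g=2\sum_{r^2=g}\varepsilon_r\sigma(r)\sum_i\big[\hat I_1(\rho_i)-2I_1(2\rho_i)\big]
+\sum_Pd_P(g)\sum_{i\parallel P}\big[I_4(v_i)-I_1(v_i)\big].
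\ee
The cutoff cancels in each bracket. Using \eqref{dup},
\begin{align}
\hat I_1(\rho)-2I_1(2\rho)&=-c(\rho+\half)\,\ell-L(\rho+\half)+c(\rho)\ln4,\\
I_4(v)-I_1(v)&=-c(v)\,\ell-L(v)-c(v)\ln2 .
\end{align}
Thus $Y_g=\alpha_g\ell+\delta_g$ with the coefficients \eqref{alpha} and
\eqref{delta}. This establishes \eqref{main}.

For an O3 orientifold $\alpha_g$ takes a simple form. We have
$-c(\rho+\frac12)=\tan\pi\rho$, and since the angles sum to zero,
$\sum_i\tan\pi\rho_i=\prod_i\tan\pi\rho_i=-2\sigma(r)/\det(1+r)$. With \eqref{sigma}
this gives
\be\label{cubic}
\alpha_g=-4\,\sigma(g)^2\sum_{r^2=g}\frac{\varepsilon_r}{\det(1+r)^3}.
\ee
The crosscap charge \eqref{tadO3} is the same sum with the first power of the
determinant in place of the third.

\subsection{The $\Z_4$ case}

Here $\sigma(\theta)=2$, and \eqref{cubic} gives
\be
\alpha_\theta=\alpha_{\theta^3}=-16\big[(2+2\sqrt2)^{-3}+(2-2\sqrt2)^{-3}\big]=28 .
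\ee
With $k_a=1$ we get $\langle\alpha\rangle_a=14,\,0,\,-14$ for the $SO$, $SU$ and $Sp$
factors. This reproduces the logarithms of \cite{CP}. The finite part is
\begin{align}
\delta_\theta&=-2(\sqrt2-1)\big[2L(\tfrac58)+L(\tfrac14)\big]
+2(\sqrt2+1)\big[2L(\tfrac18)+L(\tfrac14)\big]+24\ln2\nonumber\\
&=12L(\tfrac14)+4\sqrt2\,\big[L(\tfrac18)-L(\tfrac58)\big]+32\ln2\nonumber\\
&=76\ln2-28\ln\pi-24\ln X_4-16\ln X_8 ,
\end{align}
where
\be
X_4=\frac{\Gamma(\frac14)}{\Gamma(\frac34)},\qquad
X_8=\frac{\Gamma(\frac18)\Gamma(\frac38)}{\Gamma(\frac58)\Gamma(\frac78)} .
\ee
Whenever $\delta_g$ is a common multiple of $\alpha_g$ in all sectors, we define $M_*$ by
$\delta_g=\alpha_g\ln(M_*^2/M_s^2)$. The whole $\N=1$ contribution is then
$\langle\alpha\rangle_a\ln(M_*^2/\mu^2)$. In the present case $M_*\simeq0.45\,M_s$.

\section{Threshold corrections: matching the field theory}\label{sec:field}

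\subsection{The redefinition of the twisted moduli}

The disk coupling of the twisted field $m_g$ to a gauge factor is proportional to
$\Tr(Q_a^2\gamma_g)$ \cite{DM,ABD}. We normalise the fields so that
\be
\frac{16\pi^2}{g_a^2}\bigg|_0=16\pi^2k_a\re S+\langle m\rangle_a,\qquad
16\pi^2\re f_a=16\pi^2k_a\re S+\langle\re M\rangle_a .
\ee
Here $\re M_g$ denotes the real parts of the chiral multiplets, expanded in the same
basis as $m_g$. Up to terms independent of the bulk K\"ahler moduli at this order, the
Kaplunovsky--Louis formula \cite{KL} is
\be\label{KL}
\frac{16\pi^2}{g_a^2(\mu)}=16\pi^2\re f_a+b_a\ln\frac{M_P^2}{\mu^2}
+\big[T_a({\rm matter})-T_a({\rm adj})\big]K-2\sum_CT_a(C)\ln Z_C ,
\ee
where the sum is over charged chiral multiplets $C$ with metrics $Z_C$.

For an isotropic bulk of volume $\V=R^6$ we have $M_P^2\propto\V M_s^2$, $K=-2\ln\V$ and
$Z_C\propto\V^{-2/3}$ \cite{Conlon,CP}. The one-loop terms of \eqref{KL} then add up to
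$b_a\ln(M_X^2/\mu^2)$. Since $b_a=\langle\alpha\rangle_a+b_a^{\N=2}$, this agrees with
\eqref{main} for all gauge factors at once if
\be\label{redef}
\re M_g=m_g-\alpha_g\ln R^2 .
\ee
As in \cite{ABD,CP}, the redefinition is fixed by this matching. Equation
\eqref{alpha} shows that it depends only on the orientifold and the D7 branes, and not
on the numbers of fractional D3 branes.

There is a finer comparison when $G$ is diagonal and the D7 branes lie on the planes
$z_i=0$. Take three tori of areas $A_i$, with $\V=A_1A_2A_3$. The 3-3 fields from the
$i$th torus have $Z\propto A_i/\V$, and the 3-7 fields of the plane $z_i=0$ have
$Z\propto(A_i\V)^{-1/2}$ (see for example \cite{IRU}). Let $T_i$ and $T_{P_i}$ be their
total indices. The coefficient of $\ln A_i$ in \eqref{KL} is
\be
b_a^{(i)}=T_j+T_k-T_i-T({\rm adj})+T_{P_i},\qquad\{i,j,k\}=\{1,2,3\}.
\ee
Projecting the massless spectrum shows that this is given by \eqref{master} with
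$F_P\to\cos\pi v_i$ for the plane $z_i=0$, with $F_P\to0$ for the other planes, and with
\be
F\ \to\ \cos2\pi v_j+\cos2\pi v_k-\cos2\pi v_i-1=4\cos\pi v_i\sin\pi v_j\sin\pi v_k .
\ee
The same replacement applies to $\hat F$.

An $\N=2$ amplitude contributes to $b_a^{(i)}$ only if its fixed direction is $i$, and
then contributes in full. This is the string result, since its winding scale is
$A_i^{1/2}M_s$. For an $\N=1$ amplitude the last expression is $-\sigma(g)c(v_i)$. Adding
$\mathcal T_g\,c(v_i)$ again removes the D3 traces, and we find
\be\label{aniso}
\re M_g=m_g-\sum_i\alpha_g^{(i)}\ln A_i ,
\ee
where $\alpha_g^{(i)}$ collects the terms of \eqref{alpha} with index $i$.

\subsection{Unification at the winding scale}\label{sec:unif}

Consider an O3 orientifold at $m_g=0$, with a non-abelian gauge factor on every node. By
\eqref{main}, the couplings $1/(k_ag_a^2)$ meet at $M_X$, up to terms that do not grow
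with $R$, if and only if $\langle\alpha\rangle_a/k_a$ is independent of $a$.

This condition is equivalent to $\alpha_g=0$ for all $g$. To see this, form the operator
\be
\mathcal A=\sum_g\alpha_g\gamma_g=-4\sum_{r\in G_-}\frac{\sigma(r)^2}{\det(1+r)}\,\gamma_r^2 .
\ee
The coefficient of $\gamma_r^2$ is a real class function that is even under
$r\to r^{-1}$. Moreover $\gamma_r^2$ does not depend on the phase of $\gamma_r$. It
follows that $\mathcal A$ is Hermitian and commutes with the action of $G$. It is
therefore a real number on each node, namely $|G|\langle\alpha\rangle_a/2k_a$. These
numbers coincide only if $\mathcal A$ is a multiple of the identity. When every node is
occupied, every irreducible projective representation of $G_+$ with the given phases
occurs, so the $\gamma_g$ are linearly independent. Since $\alpha_1=0$, the claim
follows. The same independence shows that the shift \eqref{redef} is unique.

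The terms of \eqref{cubic} can have either sign, and single sectors can cancel by
accident. In appendix \ref{app:roots} we prove that this cannot happen in all sectors
together.

\medskip\noindent
\emph{In an O3 orientifold without discrete torsion, all $\alpha_g$ vanish if and only if
both of the following hold:}
\begin{enumerate}
\item[(a)] \emph{every fully twisted $r\in G_-$ has two opposite eigenvalues;}
\item[(b)] \emph{$\sum_{r^2=g}\varepsilon_r=0$ for every fully twisted $g\in G_+$.}
\end{enumerate}
\emph{In that case the $\N=1$ part of $\mathcal B_a(t)$ vanishes for all $t$. If in
addition $G$ is abelian and $G_+$ has a fully twisted element, then $G_+$ is the group
$\Z_{2n}$ generated by $\frac1{2n}(1,1,-2)$, and $\mathcal B_a(t)=0$ identically.}
\medskip

In particular, a non-zero crosscap charge in any fully twisted sector spoils
unification at $M_X$. For this class of models that proves the sufficient condition
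proposed in \cite{CP}. Section \ref{sec:family} shows that the converse is false.

\section{More examples}\label{sec:ex}

\subsection{Cyclic singularities}

Table \ref{tab} lists five O3 orientifolds with trivial phases. We use
\be
X_3=\frac{\Gamma(\frac13)}{\Gamma(\frac23)},\qquad
X_7=\frac{\Gamma(\frac17)\Gamma(\frac27)\Gamma(\frac47)}
{\Gamma(\frac37)\Gamma(\frac57)\Gamma(\frac67)} .
\ee
For $\Z_7$ all six twisted sectors have the same $\alpha_g$ and $\delta_g$. In the other
models only $\theta^{\pm1}$ contribute. The values of $\delta_\theta$ are given in
appendix \ref{app:int}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$G_+$&$\theta$&$r$&$\Tr\gamma_\theta$&$\alpha_\theta$&$\pi M_*^2/M_s^2$&$M_*/M_s$\\
\hline
$\Z_3$&$\frac13(1,1,-2)$&$(0,0,0)$&$-4$&$27$&$3\cdot2^{1/3}X_3^{-3}$&$0.39$\\
$\Z_7$&$\frac17(1,2,-3)$&$(0,0,0)$&$4$&$-7$&$\frac72X_7^{-1}$&$0.32$\\
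$\Z_4$&$\frac14(1,1,-2)$&$\frac18(1,1,-2)$&$-4$&$28$&$(2^{19}X_4^{-6}X_8^{-4})^{1/7}$&$0.45$\\
$\Z_6$&$\frac16(1,1,-2)$&$\frac1{12}(7,1,-8)$&$8$&$-6$&$\frac38X_3^{-3}$&$0.12$\\
$\Z_6'$&$\frac16(1,2,-3)$&$\frac1{12}(7,-4,-3)$&$-4$&$30$&$(2^{16}3^7X_3^{-12}X_4^{-12})^{1/10}$&$0.50$\\
\hline
\end{tabular}
\caption{Redefinition coefficients and exact $\N=1$ scales. In each case $G_-=rG_+$.}
\label{tab}
\end{table}

For the orthogonal factors of $\Z_6$ and $\Z_6'$ we get
$\langle\alpha\rangle=\alpha_\theta/3=-2$ and $10$. These values and the tadpoles agree
with \cite{CP}. The three scales that were all identified with $M_s$ there differ by
up to a factor of four.

The $\Z_3$ and $\Z_7$ models have no non-vanishing $\N=2$ amplitudes, so $M_*$ is their
exact one-loop unification scale. By T-duality, \eqref{z3} also applies to the compact
type I model with gauge group $SO(8)\times U(12)$ \cite{ABPSS}.

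\subsection{The $\C^3/(\Z_4\times D_k)$ orientifolds}\label{sec:family}

Let $k$ be odd. Let $D_k$ be the dihedral group of order $2k$ generated by
$\eta=(\frac1k,-\frac1k,0)$ and the exchange $(z_1,z_2,z_3)\to(z_2,z_1,-z_3)$. It commutes
with $r=(\frac18,\frac18,-\frac14)$. We take $G=\Z_8\times D_k$ with trivial phases, where
$G_-$ consists of the elements containing an odd power of $r$. Every eigenvalue of an
element of $G_-$ has order divisible by four, so this is an O3 orientifold.

The roots of $\theta=r^2$ are $r$, $r^5$ and their products with the $k$ involutions of
$D_k$. These $2k$ products have eigenvalues $(e^{i\pi/4},-e^{i\pi/4},i)$, and so the
determinant in \eqref{tadO3} equals $2$ for each. Equations \eqref{tadO3} and
\eqref{cubic} give
\be
\Tr\gamma_\theta=4(k-1),\qquad\alpha_\theta=4(7-k).
\ee

The tadpoles can be cancelled for every $k$. The fully twisted elements of $G_+$ are
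$\theta^{\pm1}\eta^j$, and \eqref{tadO3} reads
\be
\Tr\gamma_{\theta^{\pm1}\eta^j}=4k\,\delta_{j,0}-\frac4{\cos(2\pi j/k)}
=4\sum_{n=0}^{k-1}\Big[e^{2\pi inj/k}-(-1)^ne^{2\pi i(2n+1)j/k}\Big].
\ee
This is an integer combination of characters of $\Z_k$ and is even in $j$. It is
therefore the restriction of an integer combination of real representations of $D_k$.
We let $r$ act on these by complex conjugation, and add enough regular branes to make
all multiplicities positive.

For $k=7$ the crosscap has charge $24$ in the $\theta$ sector, but that modulus is not
redefined.

For $k=1$ the crosscap charge vanishes in every fully twisted sector, but
$\alpha_\theta=24$. This can be checked in field theory. With regular branes only, the
gauge group is $SO(N)^2\times Sp(N)^2\times U(N)^2$. All twisted traces vanish and no
$r$ has an eigenvalue $1$, so $b_a^{\N=2}=0$. Our formula predicts $b_a=\pm6$ for the $SO$
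and $Sp$ factors. Each of them has $3N$ fundamentals, and indeed $3N-3(N\mp2)=\pm6$.

\subsection{An orientifold that unifies at the winding scale}

The last part of the classification needs $G$ to be abelian. Take $G_+=\Z_{12}$,
generated by $\theta=(\frac14,\frac14,-\frac12)$ and $\eta=(\frac13,-\frac13,0)$, with
\be
r:\ (z_1,z_2,z_3)\to(e^{i\pi/4}z_2,\,e^{i\pi/4}z_1,\,iz_3),\qquad
\gamma_r^8=-1,\qquad\gamma_r\gamma_\eta\gamma_r^{-1}=\gamma_\eta^{-1}.
\ee
Every element of $G_-$ has two opposite eigenvalues. The elements $r^n\eta^j$ and
$r^{n+4}\eta^j$ have the same square and opposite $\varepsilon$. Conditions (a) and (b)
therefore hold.

The tadpoles are cancelled by the gauge group $\prod_{j=0}^2U(N_j)^2$, where $j$ labels
the eigenvalue of $\gamma_\eta$ and the $N_j$ are arbitrary. The sectors $\eta^{\pm1}$ give
$b_j=N_0+N_1+N_2-3N_j$. These couplings run, and all the running starts at $M_X$. A
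similar cancellation at the massless level was found for the glide orientifolds of
\cite{Bottle}.

\subsection{Models with D7 branes}

For the oriented $\Z_3$ orbifold with D7 branes \cite{AIQU}, we take $v_P=-\frac23$.
Equation \eqref{alpha} gives $\alpha_\theta=\sum_P\Tr[(\gamma_\theta^P)^{-1}]$. With
$k_a=\frac12$ and D7 multiplicities $n_a^7$ this is
$\langle\alpha\rangle_a=n_a^7-\frac13\sum_bn_b^7$, as in \cite{CP}. The only $\N=2$
amplitudes have $g=1$ and are universal. By \eqref{delta}, the couplings of all these
models meet exactly at
\be
M_*^2=\frac{3}{\pi X_3^3}\,M_s^2,\qquad M_*\simeq0.35\,M_s .
\ee

As a test with both O7 planes and D7 branes, consider the T-dual of the compact $\Z_6$
orientifold. It has gauge group $U(6)^2\times U(4)$ on the D3 branes and D7 branes at
$z_3=0$. The matrices in $G_-$ are the powers $\theta^n$ of $\frac16(1,1,-2)$, with
$\gamma_r^2=\gamma_\theta^{2n}$, $\gamma_\theta^6=-1$ and $\Tr\gamma_\theta^2=4$. Odd powers of
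$\gamma_\theta$ are traceless, so only $g=\theta^{\pm2}$ contribute to $\alpha^{(1)}$.

For $\gamma_g=\gamma_\theta^2$, equation \eqref{tad} gives $d_P=-2\sqrt3$. The roots $\theta$
and $\theta^4$ and the D7 branes contribute $1$, $-9$ and $2$ to $\alpha^{(1)}_g$. Since
$\Tr(Q_a^2\gamma_g)=(\frac12,\frac12,-1)$, we find $b_a^{(1)}=(-1,-1,2)$. This agrees with the
$\sigma$-model anomalies computed from the spectrum in \cite{IRU}.

\section{Conclusions}

We have evaluated the $\N=1$ gauge thresholds of D3 branes at an arbitrary orbifold or
O3/O7 orientifold of $\C^3$. Once the tadpoles are cancelled, the answer in a sector $g$
depends only on the square roots of $g$ among the orientifold elements and on the D7
planes that $g$ preserves. The coefficient of the logarithm gives the redefinition of
the twisted modulus, and the finite part fixes the scale at which the running ends.

For O3 orientifolds the crosscap charge and the redefinition are sums of the first and
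third powers of the same numbers. This is why they usually appear together, and also
why neither implies the other. Without discrete torsion, unification at the winding
scale survives only when the $\N=1$ M\"obius amplitudes cancel completely.

Our results are one-loop statements at the orbifold point. The constant
$\Delta_a^{\rm bulk}$ needs a global model and has not been computed here. The
classification of section \ref{sec:unif} does not cover discrete torsion or
seven-branes, although \eqref{alpha} decides the question in any given model of that
kind. It would be interesting to find what replaces \eqref{alpha} once the singularity
is resolved.

\appendix

\section{Modular integrals}\label{app:int}

With $q=e^{-\pi t}$ and $y=e^{2\pi iv}$ our conventions are
\begin{align}
\vartheta_1(v)&=2q^{1/8}\sin\pi v\prod_{n\ge1}(1-q^n)(1-yq^n)(1-y^{-1}q^n),\\
\vartheta_4(v)&=\prod_{n\ge1}(1-q^n)(1-yq^{n-1/2})(1-y^{-1}q^{n-1/2}).
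\end{align}
Their logarithmic derivatives are
\be\label{series}
\phi_1(v)=c(v)+4\sum_{n,m\ge1}q^{nm}\sin2\pi mv,\qquad
\phi_4(v)=4\sum_{n,m\ge1}q^{(n-1/2)m}\sin2\pi mv .
\ee
Sending $q\to-q$ and separating even and odd $n$ gives
\be\label{split}
\hat\phi_1(v;t)=\phi_1(v;2t)+\phi_4(v+\half;2t).
\ee

By Poisson resummation, $\vartheta_1$ and $\vartheta_4$ equal
$\sqrt{2/t}\,\sum_n(\mp1)^ne^{-2\pi(v-n-1/2)^2/t}$. For $0<v<1$ the term $n=0$ dominates at
small $t$. Hence both $\phi_1$ and $\phi_4$ behave as $-4\saw v/t$, with exponentially
small corrections. For integer $v$, $\phi_4$ vanishes. From \eqref{split} and
$\saw v+\saw{v+\frac12}=\saw{2v}$, the function $\hat\phi_1$ behaves as $-2\saw{2v}/t$.

Each of our functions thus has the form $f=f_0+\sum_{\nu>0}f_\nu e^{-\pi\nu t}$, and equals
$C/t$ at small $t$ up to exponentially small terms. Put $D(s)=\sum_\nu f_\nu\nu^{-s}$ and
$\xi=\alpha'\mu^2$. For $\re s>1$,
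\be
\int_0^\infty dt\,t^{s-1}\big[f_0e^{-\pi\xi t}+f(t)-f_0\big]
=\pi^{-s}\Gamma(s)\big[f_0\,\xi^{-s}+D(s)\big].
\ee
The bracket on the left is $C/t+O(t)$. The left side therefore continues analytically to
$s=0$. Its value there is the integral over $t>t_0$ minus $C/t_0$, in the limit
$t_0\to0$. Regularity of the right side forces $D(0)=-f_0$. The infrared regulator can be
dropped from the massive terms as $\xi\to0$, and we obtain
\be\label{lemma}
\int_{t_0}^\infty\frac{dt}t\,e^{-\pi\xi t}f(t)\ \to\ \frac C{t_0}+f_0\,\ell+D'(0).
\ee

For $\phi_1$ we have $D(s)=4\zeta(s)\,\Sigma(v,s)$, where
\be
\Sigma(v,s)=\sum_{m\ge1}\frac{\sin2\pi mv}{m^s}
=N^{-s}\sum_{j=1}^{N-1}\sin(2\pi jv)\,\zeta(s,j/N).
\ee
Since $\zeta(0)=-\frac12$, the condition $D(0)=-f_0$ says $\Sigma(v,0)=\frac12c(v)$. Lerch's
formula $\zeta'(0,a)=\ln\Gamma(a)-\frac12\ln2\pi$ and the identity $\sum_j\sin2\pi jv=0$ give
\be
\Sigma'(v,0)=-\half c(v)\ln N+\sum_{j=1}^{N-1}\sin(2\pi jv)\ln\Gamma(j/N).
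\ee
With $\zeta'(0)=-\frac12\ln2\pi$ we find $D'(0)=L(v)$. In particular $L$ does not depend on
the choice of $N$.

For $\phi_4$ the Dirichlet series has an extra factor $2^s-1$, so $D'(0)=-c(v)\ln2$.
Replacing $t$ by $2t$ multiplies $D$ by $2^{-s}$ and so adds $f_0\ln2$ to $D'(0)$.
Equations \eqref{split} and \eqref{lemma} now give the three rules \eqref{rules}.
Finally, $\Sigma(v,s)+\Sigma(v+\frac12,s)=2^{1-s}\Sigma(2v,s)$. Multiplying by $4\zeta(s)$ and
expanding to first order in $s$ gives \eqref{dup}.

The special values needed for table \ref{tab} are
\begin{gather}
L(\tfrac13)=\frac1{\sqrt3}\ln\frac3{2\pi X_3^3},\qquad
L(\tfrac14)=\ln\frac2{\pi X_4^2},\qquad
L(\tfrac16)=3L(\tfrac13)+\frac{2\ln2}{\sqrt3},\nonumber\\
L(\tfrac17)+L(\tfrac27)+L(\tfrac47)=\sqrt7\ln\frac7{2\pi X_7},\qquad
L(\tfrac18)-L(\tfrac58)=2\sqrt2\ln\frac4{\pi X_8},\\
L(\tfrac1{12})-L(\tfrac7{12})=4L(\tfrac14)+3\ln3 .\nonumber
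\end{gather}
They follow from \eqref{L} and \eqref{dup}, together with the triplication formula for
$\Gamma$ in the last case. Substituting in \eqref{delta},
\begin{align}
\Z_3:&\quad\delta_\theta=9\sqrt3\,L(\tfrac16)+18\ln2,\nonumber\\
\Z_7:&\quad\delta_\theta=-\sqrt7\,\big[L(\tfrac17)+L(\tfrac27)+L(\tfrac47)\big],\nonumber\\
\Z_6:&\quad\delta_\theta=-2\sqrt3\,L(\tfrac16)+16\ln2,\\
\Z_6':&\quad\delta_\theta=18L(\tfrac14)+4\sqrt3\,L(\tfrac16)+34\ln2+9\ln3 .\nonumber
\end{align}

\section{Orientifolds with no redefinition}\label{app:roots}

In this appendix we prove the classification of section \ref{sec:unif}. We consider an O3
orientifold without discrete torsion, so that commuting elements of $G_+$ have commuting
Chan--Paton matrices. A root always means a square root in $G_-$. Since $r$ has no
eigenvalue $-1$, it is fully twisted if and only if $r^2$ is.

\subsection{Commuting roots}

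Fix a fully twisted $g$ and a root $r$. Put $x_i=\tan\pi\rho_i$ and
$x=x_1+x_2+x_3=x_1x_2x_3$. The $x_i$ are finite and non-zero. So are the sums
\be
x_i+x_j=-\frac{\sin\pi\rho_k}{\cos\pi\rho_i\cos\pi\rho_j}.
\ee

Any other root that commutes with $r$ is $rz$, with $z\in G_+$ an involution. Normalise
$\gamma_z^2=1$. Then $\gamma_r\gamma_z\gamma_r^{-1}=\kappa(z)\gamma_z$ with $\kappa(z)=\pm1$, and
$\varepsilon_{rz}=\kappa(z)\varepsilon_r$. Let $z_i$ denote an involution that fixes the $i$th
eigenvector of $r$ and reverses the other two. Then
\be\label{ratio}
\frac{\det(1+rz_i)}{\det(1+r)}=-x_jx_k=-\frac x{x_i}.
\ee

Suppose that all roots of $g$ commute. The elements $z$ that occur, together with the
identity, form a subgroup $H$ of $\{1,z_1,z_2,z_3\}$. Since the $\gamma_z$ commute, $\kappa$ is
a character of $H$. By \eqref{cubic} and \eqref{ratio}, $\alpha_g$ is a non-zero multiple of
\be
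W=x^3-\sum_{z_i\in H}\kappa(z_i)\,x_i^3 .
\ee
Up to relabelling there are five cases.
\begin{enumerate}
\item $H$ is trivial. Then $W=x^3\ne0$.
\item $H=\{1,z_3\}$ and $\kappa(z_3)=1$. Then $W\ne0$, because $x-x_3=x_1+x_2\ne0$.
\item $H=\{1,z_3\}$ and $\kappa(z_3)=-1$. Then $W=0$ if and only if $x_1x_2=-1$, which says
that the first two eigenvalues of $r$ are opposite.
\item $|H|=4$ and $\kappa$ is trivial. Then $W=3(x_1+x_2)(x_1+x_3)(x_2+x_3)\ne0$.
\item $|H|=4$ and $\kappa=(-,-,+)$. Then $W=(x^3-x_3^3)+(x_1^3+x_2^3)\ne0$, because both
brackets have the sign of $x_1+x_2$.
\end{enumerate}
Only the third case allows $\alpha_g=0$, and $g$ then has a repeated eigenvalue. If $g$ has
distinct eigenvalues, its roots are diagonal in the same basis and so commute. We
conclude:
\be\label{star}
\text{if $g$ is fully twisted, has distinct eigenvalues and has a root, then $\alpha_g\ne0$.}
\ee

\subsection{General groups}

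Assume that all $\alpha_g$ vanish. We may also assume that some $r\in G_-$ is fully twisted,
since otherwise (a) and (b) are empty.

First, the identity matrix is not in $G_-$. If it were, $G_-$ and $G_+$ would contain the
same matrices. Then $G_+$ would have no involution and hence odd order. Every element
would have exactly one root, and the first case above would give a non-zero $\alpha_g$.

Second, no element of $G_-$ has two equal eigenvalues. Suppose that one does. An odd power
of it is $r=\diag(w,w,w^{-2})$ with $w$ of order $2^p$. We have just excluded $p=0$, and
$p=1,2$ would give an eigenvalue $-1$. So $p\ge3$, and $g=r^2$ is fully twisted and not a
multiple of the identity.

Every root of $g$ commutes with $g$. It is therefore block diagonal and commutes with
$r$. Apart from $r$ itself, the roots are $rz_3$, where $z_3=r^{2^{p-1}}$, and elements
$rz$ with $z=\diag(V,-1)\in G_+$. Here $V$ is a traceless Hermitian unitary $2\times2$
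matrix, that is, a unit vector in $\mathbb R^3$.

We claim that there are at most six such $V$. The product of two of these involutions
has eigenvalues $(\omega,\omega^{-1},1)$, where $\re\omega$ is the inner product of the two
vectors. If $\omega^4\ne1$, we may pass to a power $y$ of the product for which $\omega$ has
odd order greater than one, or order eight. The element $(ry)^2$ has eigenvalues
$(w^2\omega^2,w^2\omega^{-2},w^{-4})$. There are three possibilities.
\begin{itemize}
\item If $\omega$ has odd order, these eigenvalues have distinct odd-order parts and all have
even order. This contradicts \eqref{star}.
\item If $\omega$ has order eight and $p\ge4$, the first two are opposite and have order
$2^{p-1}$, while the third has order $2^{p-2}$. This also contradicts \eqref{star}.
\item If $\omega$ has order eight and $p=3$, some $ry^j$ has an eigenvalue $-1$, which is
excluded.
\end{itemize}
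Hence $\omega^4=1$. Any two of the vectors are orthogonal or opposite, which proves the claim.

Let $n$ be the sum of $\kappa(z)$ over these involutions, so that $|n|\le6$. By
\eqref{ratio}, $\alpha_g$ is a non-zero multiple of $x^3-\kappa(z_3)x_3^3-nx_1^3$. Put
$u=1/\re w$, which satisfies $|u|>1$. Then $x_3=-(1+u)x_1$ and $x=(1-u)x_1$. The vanishing of
$\alpha_g$ requires
\be
n=(1-u)^3+\kappa(z_3)(1+u)^3=\begin{cases}2+6u^2,&\kappa(z_3)=1,\\
-6u-2u^3,&\kappa(z_3)=-1.\end{cases}
\ee
In both cases $|n|>8$, a contradiction.

Now let $r\in G_-$ be fully twisted. By \eqref{star}, $r^2$ has a repeated eigenvalue. Since
$r$ has none, its eigenvalues are $(w,-w,-w^{-2})$. This is (a). This set of eigenvalues is
determined by $r^2$, so all roots of a fully twisted $g$ have the same angles. Equation
\eqref{cubic} then gives (b).

Conversely, assume (a) and (b). All roots of a fully twisted $g$ have the same $\hat F(r)$,
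so the $\N=1$ M\"obius terms in \eqref{master} cancel for every $t$. Equation \eqref{tadO3}
gives $\Tr\gamma_g=0$, so the $\N=1$ annulus terms vanish too. In particular
$\alpha_g=\delta_g=0$.

\subsection{Abelian groups}

Let $G$ be abelian, with eigenvalues given by characters $\chi_1,\chi_2,\chi_3$. Assume that
all $\alpha_g$ vanish and that $G_+$ has a fully twisted element. Then each group
$\chi_i(G_+)$ is non-trivial.

Let $E_i\subset G_-$ be the set on which $\chi_i=1$. If $E_i$ is non-empty, then
$\chi_i(G_-)=\chi_i(G_+)$. This group does not contain $-1$, so it has order at least three.
Thus $E_i$ contains at most a third of $G_-$. If the three sets covered $G_-$, they would be
disjoint and each $\chi_i(G_-)$ would have order exactly three. But then $r^3$ would lie in
all three sets for any $r\in G_-$. So they do not cover $G_-$, and some $r$ is fully twisted.

The roots of $r^2$ commute, so they must fall under the third case of the list above. Hence
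$G_+$ has exactly one involution, say $z_3$, and $\kappa(z_3)=-1$. This sign is the same for all
$r$, because $\gamma_{z_3}$ commutes with every $\gamma_g$. Now $-1$ lies in $\chi_1(G_+)$ and
$\chi_2(G_+)$, so $E_1$ and $E_2$ are empty.

Every $r$ outside $E_3$ must then have $\chi_1(r)=-\chi_2(r)$. These elements make up at least
two thirds of $G_-$. A character that is not constant on a coset takes each value on at most
half of it. Therefore $\chi_1=-\chi_2$ on all of $G_-$, and $\chi_1=\chi_2$ on $G_+$. It follows
that $G_+$ is generated by $\frac1{2n}(1,1,-2)$ for some $n$.

For every $r$, the elements $r$ and $rz_3$ now have the same eigenvalues and opposite
$\varepsilon$. The whole M\"obius amplitude cancels. The only elements of $G_+$ that are not
fully twisted are $1$ and $z_3$. We have $F(1)=0$, and $\Tr\gamma_{z_3}=0$ because $\gamma_r$
exchanges the two eigenspaces of $\gamma_{z_3}$. All other traces vanish by \eqref{tadO3}.
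Hence $\mathcal B_a(t)=0$, which completes the proof.

\end{document}
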